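\documentclass[11pt]{article}
\usepackage{palatino,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{The Capacity Region of the Broadcast Channel with Bipartite Non-Signaling Assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of every two-user discrete memoryless broadcast channel, with private and common messages, is determined when each \emph{pair} of parties may share unlimited non-signaling boxes, such as Popescu--Rohrlich boxes. For private messages, it is Sato's region with the sum-rate bound replaced by the least non-negative function of the input distribution that differs from each user's mutual information by a concave function. The region is computable. For binary inputs it has a closed form, and it is strictly smaller than Sato's region unless the channel is degraded. With $K$ users, boxes that connect the transmitter to $s$ users multiply the sum capacity by at most $s$ relative to bipartite boxes, and this factor is tight for every $s$. The two-user formula extends to any number of users if the input and outputs are binary, but it fails in general for three users.
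\end{abstract}

\section{Introduction}

Correlations that are shared in advance, and that cannot carry information on their own, may still increase the capacity of a communication network. Non-signaling (NS) correlations form the largest such class. They do not help a point-to-point channel \cite{Matthews}, but they can multiply the sum capacity of a $K$-user broadcast channel (BC) by a factor close to $K$ \cite{YJdof}. Yao and Jafar recently proved that the NS-assisted capacity region of the BC is Sato's region \cite{YJbc}, and they also settled the multiple access channel \cite{YJmac}. For the unassisted BC, in contrast, no computable characterization is known even with two users. Marton's region is not tight \cite{HLL}, and the description in \cite{SalekSmith} has no effective cardinality bounds.

The scheme of \cite{YJbc} is a single box that joins all $K+1$ parties. The basic unit of nonlocality, however, is bipartite. Popescu--Rohrlich (PR) boxes \cite{PR} can approximate every bipartite NS box \cite{FW}, and they can simulate many multipartite ones \cite{BP}. Some correlations cannot be assembled from bipartite resources, and these are called genuinely multipartite \cite{BP,CWR,Bierhorst}. Since capacity is an asymptotic notion, such separations do not tell us whether genuinely multipartite boxes are needed to reach Sato's region. Nor do they tell us what the capacity is without them.

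Only partial answers are available. Boxes shared among the users alone are useless \cite{FF}. If the transmitter shares boxes with just one of two users, the capacity region is a Kramer--Shamai (KS) region \cite{YJcsit,KS}. Time-sharing between the two KS regions gives the region KS+ of \cite{YJbc}, which is shown there to be smaller than Sato's region for one channel. This comparison does not cover a transmitter that uses its boxes with both users in the same code. We study that setting here.

Our main result (Theorem~\ref{thm:main}) is the capacity region of the general two-user BC with bipartite NS assistance, including a common message. In general it is neither KS+ nor Sato's region. For the binary skew-symmetric channel, the sum capacity is $\log_2(4/3)\approx0.415$, compared with about $0.374$ for KS+ and $0.5$ with a tripartite box. For $K$ users, we determine how much genuinely multipartite boxes can add (Theorem~\ref{thm:hier}). We also show that the two-user formula holds for all $K$ on binary alphabets, and that it can fail for $K=3$ (Theorem~\ref{thm:K}).

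The idea is as follows. With PR boxes, a layer of a superposition code can be decoded as if all earlier layers were known, even when the user cannot decode them. This is the virtual signaling of \cite{YJcsit}, which we apply repeatedly and to both users. The transmitter can then build its codeword from many thin layers, and give each layer to whichever user sees it better. No scheme does better, because the transmitter must query its boxes one at a time, and each query affects only one user. The queries thus form layers of the $n$-letter input. Finally, one choice of auxiliary variable reduces all these layers to a single channel use simultaneously (Lemma~\ref{lem:key}).

Several tools are borrowed. The PR box protocol is van Dam's \cite{vanDam}. The change of measure in the converse extends the meta-converse \cite{Matthews,PW}, and the auxiliary variable is that of the classical outer bounds \cite{NEG,NIT}. Least functions under several concavity constraints occur in the theory of bi-martingales \cite{AH} and in interactive source coding \cite{MI}, where their computability was studied in \cite{BS}.

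\section{Preliminaries}
\subsection{Sets and probability}
We write $[n]=\{1,\dots,n\}$, $x^n=(x_1,\dots,x_n)$, $x_i^n=(x_i,\dots,x_n)$ and $[t]^+=\max\{t,0\}$. The set of pmfs on a finite set $\cX$ is $\cP(\cX)$. Logarithms are to base $2$, and $H_b$ is the binary entropy function. Random variables take finitely many values, except in Appendices~\ref{app:comp} and~\ref{app:three}.

\subsection{Information measures}
Fix a BC $\mN_{Y_1\cdots Y_K|X}$. For $X\sim\mP$, let $I_k(\mP)=I(X;Y_k)$. For $\emptyset\ne\cK\subseteq[K]$, Sato's bound $J_\cK(\mP)$ is the minimum of $I(X;(Y_k)_{k\in\cK})$ over all joint channels with marginals $\mN_{Y_k|X}$.

A \emph{layering} of $X$ is a tuple $U^L$, of any finite length, such that $U^L\leftrightarrow X\leftrightarrow(Y_1,\dots,Y_K)$ is a Markov chain. Define
\begin{equation}\label{eq:F}
F_\cK(\mP)\triangleq\sup_{U^L}\ \sum_{j=1}^L\max_{k\in\cK}I(U_j;Y_k\mid U^{j-1}),
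\end{equation}
where the supremum is over layerings of $X\sim\mP$. For a function $G$ on $\cP(\cX)$, let $G(X|V)=\sum_v\mP_V(v)G(\mP_{X|V=v})$. When $K=2$, we abbreviate $F_{\{1,2\}}$ and $J_{\{1,2\}}$ to $F$ and $J$.

\begin{lemma}[Properties of $F_\cK$]\label{lem:F}\hfill
\begin{enumerate}[label=(\alph*)]
\item Given $\mP_{VX}$, the supremum of $\sum_j\max_{k\in\cK}I(U_j;Y_k|V,U^{j-1})$ over layerings $(V,U^L)$ is $F_\cK(X|V)$.
\item $F_\cK$ is the pointwise least function $G\ge0$ on $\cP(\cX)$ such that $G-I_k$ is concave for every $k\in\cK$.
\item $\max_{k\in\cK}I_k\le F_\cK\le J_\cK\le\sum_{k\in\cK}I_k$.
\item If $\mP,\mP'$ are at total variation distance $\delta$, then $|F_\cK(\mP)-F_\cK(\mP')|\le\delta\log|\cX|+H_b(\delta)$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:F}. Recall that $Y_1$ is less noisy than $Y_2$ exactly when $I_1-I_2$ is concave \cite{vanDijk}. Thus $F_\cK$ is the least upper bound of the users in the less noisy order, taken among all functions and not only among channels.

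\subsection{Boxes and wirings}
A \emph{box} shared by some parties is a conditional pmf $\mB$ of their outputs given their inputs, over finite alphabets. It must be non-signaling: the joint law of the outputs of any subset of the parties depends only on the inputs of that subset. A \emph{PR box} is bipartite, with input bits $x,y$ and individually uniform output bits $a,b$ such that $a\oplus b=xy$.

Suppose that the parties share finitely many boxes. A \emph{wiring} for a party is a decision tree. Based on the party's data and the outputs seen so far, it selects the next unused box and the input to that box. When all its boxes have been used, the party computes its result. The probability of a full assignment of outputs is
\begin{equation}\label{eq:wiring}
\prod_b\mB_b(\text{outputs of box }b\mid\text{inputs to box }b\text{ dictated by the wirings}).
\end{equation}
This is a non-signaling pmf \cite{Bierhorst}. Summing over one party's outputs, in the reverse order of its queries, removes that party and replaces every box by its marginal.

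\section{Problem formulation}
\subsection{Coding schemes of order $s$}
The transmitter has independent uniform messages $W_k\in[M_k]$, $k=0,1,\dots,K$. User $k$ wants $(W_0,W_k)$. Let $s\in[K]$. A \emph{scheme of order $s$} over $n$ channel uses consists of
\begin{enumerate}[label=(\roman*)]
\item randomness shared by all parties, independent of the messages;
\item finitely many boxes, such that every box involving the transmitter involves at most $s$ users;
\item a wiring for the transmitter, which produces $X^n$ from the messages, and a wiring for each User $k$, which produces $(\widehat W_0,\widehat W_k)$ from $Y_k^n$. The wirings may depend on the shared randomness.
\end{enumerate}
There is no limit on the number or the size of the boxes. Boxes that do not involve the transmitter are unrestricted.

By \eqref{eq:wiring}, the scheme defines a $(K+1)$-partite NS box. As in \cite{YJbc}, the joint law of all variables is the product of this box, the law of the messages and $\mN^{\otimes n}$. Let $P_{e,k}$ be the probability that the estimate of User $k$ differs from $(W_0,W_k)$.

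\subsection{Achievable rate tuples and capacity regions}
Rates $(R_k)$ are achievable at order $s$ if some sequence of schemes of order $s$ has $P_{e,k}\to0$ for every user and $\liminf\frac1n\log M_k\ge R_k$ for every message. The closure of the set of achievable rates is denoted by $\cC^{(s)}_{\rm com}$. Without a common message ($M_0=1$) it is denoted by $\cC^{(s)}$, and the corresponding sum capacity by $C^{(s)}_\Sigma$.

Order $1$ is \emph{bipartite NS assistance}. It allows arbitrary boxes between all pairs of parties. Order $K$ is the model of \cite{YJbc}, whose main theorem states that
\begin{equation}\label{eq:sato}
\cC^{(K)}=\bigcup_{\mP}\Big\{(R_k)\in\mathbb{R}_{\ge0}^K:\ \sum_{k\in\cK}R_k\le J_\cK(\mP),\ \forall\,\emptyset\ne\cK\subseteq[K]\Big\}.
\end{equation}

\begin{remark}
Boxes have classical inputs and outputs. Joint quantum measurements on several shared systems are outside the model, so we make no claim about entanglement-assisted capacity.
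\end{remark}

\section{Results}
\subsection{Capacity region of the two-user BC}
\begin{theorem}[Capacity region with bipartite NS assistance]\label{thm:main}
For every two-user discrete memoryless BC, $\cC^{(1)}_{\rm com}$ is the set of $(R_0,R_1,R_2)\in\mathbb{R}^3_{\ge0}$ such that
\begin{align}
R_0+R_k&\le I(X;Y_k),\qquad k=1,2,\label{eq:m1}\\
R_0+R_1+R_2&\le\min\{I(V;Y_1),I(V;Y_2)\}+F(X|V),\label{eq:m2}\\
2R_0+R_1+R_2&\le I(V;Y_1)+I(V;Y_2)+F(X|V)\label{eq:m3}
\end{align}
for some $V\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ with $|\mathcal V|\le|\cX|+2$. In particular,
\begin{equation}\label{eq:private}
\cC^{(1)}=\bigcup_{\mP\in\cP(\cX)}\left\{(R_1,R_2)\in\mathbb{R}^2_{\ge0}:\ \begin{array}{l}R_1\le I_1(\mP),\quad R_2\le I_2(\mP),\\ R_1+R_2\le F(\mP)\end{array}\right\}.
\end{equation}
PR boxes between the transmitter and each user suffice to achieve these regions.
\end{theorem}
Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Equation \eqref{eq:private} follows from the first claim, since $I(V;Y_k)+F(X|V)\le F(\mP_X)$ by Lemma~\ref{lem:F}(b), with equality for constant $V$. Inequalities \eqref{eq:m1}--\eqref{eq:m3} resemble the Liang--Kramer form of Marton's region \cite{LK}, with $F(X|V)$ in place of the binning term.

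The definition of $F$ involves one channel use, but an unbounded number of layers. The next result shows that this is no obstacle to evaluating it.

\begin{proposition}[Computability]\label{prop:comp}
$F_\cK(\mP)$ is within $O(N^{-1/4}\log N)$ of the value of an explicit linear program with $O(N^{|\cX|-1})$ variables. The implied constants are computable from $K$ and the alphabet sizes.
\end{proposition}
See Appendix~\ref{app:comp}. Together with Lemma~\ref{lem:F}(d) and the bound on $|\mathcal V|$, this lets one compute the regions of Theorem~\ref{thm:main} to any prescribed accuracy.

\subsection{A key lemma}
\begin{lemma}[Simultaneous single-letterization]\label{lem:key}
Consider $n$ uses of a two-user BC and a layering $(V,U^L)$ of an arbitrary input $X^n$. Let $V_i=(V,Y_1^{i-1},Y_{2,i+1}^n)$, and let $\bar\mP=\frac1n\sum_i\mP_{X_i}$. For $\{k,l\}=\{1,2\}$,
\begin{align}
&\sum_{j=1}^L\big[I(U_j;Y_l^n|V,U^{j-1})-I(U_j;Y_k^n|V,U^{j-1})\big]^+\notag\\
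&\qquad\le\sum_{i=1}^n\big(F(X_i|V_i)-I(X_i;Y_{k,i}|V_i)\big)\ \le\ n\,(F-I_k)(\bar\mP).\label{eq:key}
\end{align}
\end{lemma}
\begin{proof}
Let $c_{ijm}=I(U_j;Y_{m,i}|V_i,U^{j-1})$ for $m=1,2$. Exchanging one output symbol at a time gives
\begin{align*}
&I(U_j;Y_2^n|V,U^{j-1})-I(U_j;Y_1^n|V,U^{j-1})\\
&=\sum_{i}\big(I(U_j;Y_1^{i-1},Y_{2,i}^n|V,U^{j-1})-I(U_j;Y_1^{i},Y_{2,i+1}^n|V,U^{j-1})\big)=\sum_i(c_{ij2}-c_{ij1}).
\end{align*}
The left side of \eqref{eq:key} is therefore at most $\sum_i\sum_j(\max_mc_{ijm}-c_{ijk})$.

Fix $i$. Since $V_i$ does not depend on $j$ and the channel is memoryless, $(V_i,U^L,X_i)$ is a layering of $X_i$. Adding the non-negative term for the last layer $U_{L+1}=X_i$ can only increase the sum over $j$. Now $\sum_j\max_mc_{ijm}\le F(X_i|V_i)$ by Lemma~\ref{lem:F}(a), and $\sum_jc_{ijk}=I(X_i;Y_{k,i}|V_i)$ by the chain rule. This proves the first inequality. The second follows from the concavity of $F-I_k$.
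\end{proof}

\subsection{Comparison with KS+ and with tripartite assistance}
For $\cX=\{0,1\}$, identify $\mP$ with $p=\mP(1)$. Let $\kappa_k=-I_k''$ and $g(p,q)=\min\{p,q\}(1-\max\{p,q\})$, so that $I_k(p)=\int_0^1g(p,q)\kappa_k(q)\,dq$.

\begin{proposition}[Binary inputs]\label{prop:bin}
For every binary-input BC,
\begin{equation}\label{eq:bin}
F_\cK(p)=\int_0^1g(p,q)\max_{k\in\cK}\kappa_k(q)\,dq.
\end{equation}
For rational $p$, a single sequence of layerings approaches the supremum in \eqref{eq:F} for all $\cK$ at once.
\end{proposition}

The region $\mathcal R_{\rm KS+}$ of \cite{YJbc} is the convex hull of the union, over $U\leftrightarrow X\leftrightarrow(Y_1,Y_2)$ and $\{k,l\}=\{1,2\}$, of the regions
\[
R_k\le I(X;Y_k),\qquad R_l\le I(U;Y_l),\qquad R_1+R_2\le I(U;Y_l)+I(X;Y_k|U).
\]
It suffices to take $|\mathcal U|\le|\cX|+1$. In the binary skew-symmetric channel (BSSC), $X=0$ gives $Y_1=0$ and a uniform bit $Y_2$, while $X=1$ gives $Y_2=1$ and a uniform bit $Y_1$.

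\begin{corollary}\label{cor:bin}\hfill
\begin{enumerate}[label=(\alph*)]
\item For a two-user binary-input BC, $\cC^{(1)}=\cC^{(2)}$ if one output is a stochastically degraded version of the other. In every other case $C^{(1)}_\Sigma<C^{(2)}_\Sigma$.
\item For the BSSC, $C^{(1)}_\Sigma=\log(4/3)$ and $C^{(2)}_\Sigma=1/2$, and $\mathcal R_{\rm KS+}\subsetneq\cC^{(1)}\subsetneq\cC^{(2)}$.
\end{enumerate}
\end{corollary}
Both statements, and Proposition~\ref{prop:bin}, are proved in Appendix~\ref{app:bin}.

\subsection{The $K$-user BC}
\begin{theorem}[$K$ users with bipartite NS assistance]\label{thm:K}\hfill
\begin{enumerate}[label=(\alph*)]
\item For every $K$-user BC, $\cC^{(1)}$ is the closure of the set of $(R_k)\in\mathbb{R}^K_{\ge0}$ such that, for some $n$ and some layering $U^L$ of some input $X^n$,
\[
n\sum_{k\in\cK}R_k\le\sum_{j=1}^L\max_{k\in\cK}I(U_j;Y_k^n|U^{j-1}),\qquad\forall\,\emptyset\ne\cK\subseteq[K].
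\]
\item If the input and all outputs are binary, then for every $K$,
\[
\cC^{(1)}=\bigcup_{p\in[0,1]}\Big\{(R_k)\in\mathbb{R}^K_{\ge0}:\ \sum_{k\in\cK}R_k\le F_\cK(p),\ \forall\,\emptyset\ne\cK\subseteq[K]\Big\}.
\]
\item There is a three-user BC for which $C^{(1)}_\Sigma>1.01\max_\mP F_{\{1,2,3\}}(\mP)$.
\end{enumerate}
\end{theorem}
Parts (a) and (b) are proved in Appendix~\ref{app:K}, and part (c) in Appendix~\ref{app:three}. Part (c) shows that the restriction to two users in Theorem~\ref{thm:main} is necessary for the formula, and not just for our proof.

\subsection{The value of genuinely multipartite boxes}
\begin{theorem}[Extremal gains]\label{thm:hier}
For every $K$-user BC and every $s\in[K]$,
\[
C^{(s)}_\Sigma\le s\,C^{(1)}_\Sigma,\qquad C^{(K)}_\Sigma\le\frac Ks\,C^{(s)}_\Sigma.
\]
For every $K$ and $\epsilon>0$, there is a BC with binary input and ternary outputs whose unassisted sum capacity $C>0$ satisfies $C^{(1)}_\Sigma=C$ and
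\[
(1-\epsilon)\,sC\le C^{(s)}_\Sigma\le sC,\qquad\forall s\in[K].
\]
\end{theorem}
The proof is in Appendix~\ref{app:hier}. Both inequalities are thus tight for all $s$ simultaneously. On this channel, bipartite boxes add nothing to the sum capacity, while each further user that a box can reach adds almost a full $C$.

\section{Achievability of Theorem~\ref{thm:main}}\label{sec:ach}
The first two steps are stated for $K$ users. We ignore the rounding of string lengths, which costs $O(1)$ bits.

\subsection{PR boxes replace side information}
Consider the following \emph{auxiliary code}. It has independent uniform bit strings $m_0,\dots,m_T$ and an encoder $x^n(m_0,\dots,m_T)$. For $t\ge1$, the string $m_t$ is assigned to a user $k_t$, who estimates it by a function $\phi_t(m_0,\dots,m_{t-1},Y^n_{k_t})$. So every string is decoded with all earlier strings as side information.

\begin{lemma}\label{lem:PR}
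Suppose the transmitter holds a uniform $m_0$ and arbitrary strings $w_1,\dots,w_T$, of the same lengths as $m_1,\dots,m_T$, which may depend on $m_0$. With PR boxes, it can generate $m_1,\dots,m_T$ so that the strings and the channel variables have the same joint law as in the auxiliary code, and User $k_t$ outputs $w_t$ whenever $\phi_t$ equals $m_t$. The users need no side information.
\end{lemma}
\begin{proof}
Proceed in the order $t=1,\dots,T$. For each bit of $m_t$ and each possible output sequence $y$ of User $k_t$, reserve one PR box. The transmitter inputs the corresponding bit of $\phi_t(m_0,\dots,m_{t-1},y)$. After the transmission, the user inputs $1$ if $Y_{k_t}^n=y$, and $0$ otherwise. Each party adds its outputs over $y$ modulo $2$, and obtains a string $A_t$ or $B_t$, respectively. Then
\[
A_t\oplus B_t=\phi_t(m_0,\dots,m_{t-1},Y^n_{k_t}).
\]
The transmitter sets $m_t=w_t\oplus A_t$. Since $A_t$ is uniform and independent of everything the transmitter held before, so is $m_t$. Finally, the transmitter sends $x^n(m_0,\dots,m_T)$. The user outputs $B_t=w_t\oplus m_t\oplus\phi_t$.
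\end{proof}

\subsection{Layered coding}
\begin{lemma}\label{lem:layer}
Let $(V,U^L)$ be a layering and $c_{jk}=I(U_j;Y_k|V,U^{j-1})$. Let $\rho\ge0$ and $\epsilon\in(0,1)$, and let $\sigma_1,\dots,\sigma_K\ge0$ satisfy $\sum_{k\in\cK}\sigma_k\le\sum_j\max_{k\in\cK}c_{jk}$ for all $\cK$. Suppose the transmitter holds a uniform string $m_0$ of rate $(1-\epsilon)\rho$ and, for each $k$, a string of rate $(1-\epsilon)\sigma_k$ that may depend on $m_0$. With PR boxes and vanishing error probability, each User $k$ can recover its string. It can also recover $m_0$ if it knows the first $n(1-\epsilon)[\rho-I(V;Y_k)]^+$ bits of $m_0$.
\end{lemma}
\begin{proof}
Each function $\cK\mapsto\max_{k\in\cK}c_{jk}$, set to $0$ on $\emptyset$, is monotone and submodular. The polymatroid of a sum of such functions is the Minkowski sum of their polymatroids \cite[Ch.~44]{Schrijver}. Hence $\sigma_k=\sum_j\sigma_{jk}$, where $\sigma_{jk}\ge0$ and
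\begin{equation}\label{eq:split}
\sum_{k\in\cK}\sigma_{jk}\le\max_{k\in\cK}c_{jk},\qquad\forall j,\ \forall\cK.
\end{equation}

Build a random superposition code. The base codeword $v^n(m_0)$ is i.i.d.\ $\mP_V$. Layer $j$ carries strings $m_{j1},\dots,m_{jK}$ of rates $(1-\epsilon)\sigma_{jk}$. Its codewords are drawn letterwise from $\mP_{U_j|VU^{j-1}}$ given the earlier codewords, independently for each value of the strings up to layer $j$. The input is drawn letterwise from $\mP_{X|VU^L}$.

Order the strings by layer, and within layer $j$ by decreasing $c_{jk}$. Given all strings that precede $m_{jk}$, User $k$ knows the codewords of all earlier layers. The unknown strings of layer $j$ belong to users $l$ with $c_{jl}\le c_{jk}$. By \eqref{eq:split}, their total rate is at most $(1-\epsilon)c_{jk}$. The packing lemma \cite{NIT} shows that User $k$ can decode them, and in particular $m_{jk}$. Likewise, the unknown part of $m_0$ has rate at most $(1-\epsilon)I(V;Y_k)$, so it can be decoded from $Y_k^n$.

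There are finitely many such decoders. Fix codebooks for which their total error probability vanishes, and apply Lemma~\ref{lem:PR}.
\end{proof}

\subsection{Rate allocation}
Fix $(V,X)$ and rates satisfying \eqref{eq:m1}--\eqref{eq:m3}. Put $a_k=I(V;Y_k)$, $b_k=I(X;Y_k|V)$ and $f=F(X|V)$. Then $a_k+b_k=I(X;Y_k)$ and $f\le b_1+b_2$. Assume without loss of generality that $a_1\le a_2$.

Let $m_0$ consist of $W_0$ and of a part of rate $t_k\in[0,R_k]$ of each $W_k$. Let the string for User $k$ consist of the rest of $W_k$ and the bits of $m_0$ that this user needs. The rates are then
\[
\rho=R_0+t_1+t_2,\qquad\sigma_k=R_k-t_k+[\rho-a_k]^+.
\]
By Lemma~\ref{lem:F}(a), there are layerings with $U_L=X$ for which $\sum_jc_{jk}=b_k$ and $\sum_j\max_kc_{jk}$ is arbitrarily close to $f$. By Lemma~\ref{lem:layer}, applied after scaling all rates by a factor close to $1$, it suffices to find $t_1,t_2$ with
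\begin{equation}\label{eq:goal}
\sigma_1\le b_1,\qquad\sigma_2\le b_2,\qquad\sigma_1+\sigma_2\le f.
\end{equation}
Let $e_k=[R_k-b_k]^+$. There are three cases.
\begin{enumerate}
\item $R_0\ge a_2$. Take $t_1=t_2=0$. Then $\sigma_k=R_0+R_k-a_k$, and \eqref{eq:goal} follows from \eqref{eq:m1} and \eqref{eq:m3}.
\item $R_0<a_2$ and $R_0+e_2\ge a_1$. Take $t_1=0$ and $t_2=e_2$. By \eqref{eq:m1}, $a_1\le\rho\le a_2$. Thus $\sigma_2=R_2-e_2\le b_2$, and $\sigma_1+\sigma_2=R_0+R_1+R_2-a_1\le f$ by \eqref{eq:m2}. If $e_2=0$, then $\sigma_1\le b_1$ by \eqref{eq:m1}. If $e_2>0$, then $\sigma_2=b_2$ and so $\sigma_1\le f-b_2\le b_1$.
\item $R_0+e_2<a_1$. We claim that $R_0+e_1+e_2\le a_1$. This is clear if $e_1=0$. It follows from \eqref{eq:m1} if $e_1>0=e_2$, and from \eqref{eq:m2} and $f\le b_1+b_2$ if both are positive. So we can choose $t_k\in[e_k,R_k]$ with $\rho=\min\{a_1,R_0+R_1+R_2\}$. Then $\sigma_k=R_k-t_k\le b_k$, and $\sigma_1+\sigma_2\le f$ by \eqref{eq:m2}.
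\end{enumerate}
This proves achievability.\qed

\section{Converse of Theorem~\ref{thm:main}}\label{sec:conv}
We may fix the shared randomness at a value that minimizes $\sum_kP_{e,k}$.

\subsection{Every scheme defines a layering}
\begin{lemma}\label{lem:oneshot}
For every scheme of order $s$ without shared randomness, there are a layering $(W_0,U^L)$ of $X^n$ and fixed sets $\cS_1,\dots,\cS_L\subseteq[K]$ with $|\cS_j|\le s$ such that, for every $k\in[K]$,
\[
(1-P_{e,k})\log(M_0M_k)-1\le I(W_0;Y_k^n)+r_k,\quad\text{where } r_k\triangleq\sum_{j:\,k\in\cS_j}I(U_j;Y_k^n|W_0,U^{j-1}).
\]
\end{lemma}
\begin{proof}
For $j\le K$, let $U_j=W_j$ and $\cS_j=\{j\}$. The remaining layers list the outputs of the transmitter's queries in the order in which they are made, and $\cS_j$ is the set of users that share the queried box.

This set may depend on the past. To make it fixed, replace each query by one layer for every subset of $[K]$ of size at most $s$. The layer whose subset matches the box carries the output, and the others carry a blank symbol. Which layers are blank is determined by the past. The input $X^n$ is a function of $(W_0,U^L)$.

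Fix $k$, write $Y=Y_k^n$, and let $\mP$ be the law of $(Y,W_0,U^L)$. Consider a history $h_j=(w_0,u^j)$ of positive probability, with $j\ge K$. For every box $b$ of User $k$, define a conditional pmf of that user's output $o$ given its input $i$. If the transmitter has used $b$ within $h_j$, with input $i_0$ and output $o_0$, let
\[
\beta_b(o|i)=\frac{\mB_b(o_0,o|i_0,i)}{\mB_b(o_0|i_0)}.
\]
Otherwise let $\beta_b(o|i)=\mB_b(o|i)$. Here $\mB_b$ also denotes the marginals of the box.

Let $\pi_j(y,h_j)$ be the probability that the wiring of User $k$ returns $(w_0,w_k)$ when it is run on the data $y$ with the boxes $\beta_b$. It is a sum, over the user's transcripts, of products that contain each $\beta_b$ exactly once. It has four properties.
\begin{enumerate}[label=P\arabic*:]
\item $\E_\mP[\pi_L]=1-P_{e,k}$. This is \eqref{eq:wiring} after the other users are summed out.
\item If $j>K$ and $k\notin\cS_j$, then $\pi_j=\pi_{j-1}$, because no $\beta_b$ changes.
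\item If $j>K$, then $\sum_{u_j}\mP(u_j|h_{j-1})\pi_j(y,h_j)=\pi_{j-1}(y,h_{j-1})$ for every $y$. Indeed, at most one $\beta_b$ changes. For that box, $\mP(u_j|h_{j-1})=\mB_b(o_0|i_0)$, and $\sum_{o_0}\mB_b(o_0,o|i_0,i)=\mB_b(o|i)$ because the box is non-signaling.
\item $\pi_K$ depends only on $(y,w_0,w_k)$, and it sums to $1$ over $(w_0,w_k)$, because no box has been used yet.
\end{enumerate}

Define another law
\[
\mQ(y,w_0,u^L)=\mP(y)\,\mP(w_0)\prod_{j:\,k\in\cS_j}\mP(u_j|h_{j-1})\prod_{j:\,k\notin\cS_j}\mP(u_j|h_{j-1},y),
\]
where $\mP(u_j|h_{j-1},y)$ is taken to be $\mP(u_j|h_{j-1})$ if $\mP(h_{j-1},y)=0$. The chain rule gives $D(\mP\Vert\mQ)=I(W_0;Y)+r_k$.

Use P3 for the layers with $k\in\cS_j$ and P2 for the others. This gives $\E_\mQ[\pi_L]=\E_\mQ[\pi_K]$. Under $\mQ$, the pair $(W_0,W_k)$ is uniform and independent of $Y$, so $\E_\mQ[\pi_K]=1/(M_0M_k)$ by P4. Now apply data processing to the randomized test that accepts with probability $\pi_L$. By P1, $D(\mP\Vert\mQ)$ is at least the binary relative entropy between $1-P_{e,k}$ and $1/(M_0M_k)$. The latter is at least $(1-P_{e,k})\log(M_0M_k)-1$.
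\end{proof}

\subsection{Single-letter bounds}
Let $K=2$ and $s=1$, and consider schemes with vanishing error probability. Put $\alpha_k=I(W_0;Y_k^n)$. By the chain rule, $\alpha_k+r_k\le I(X^n;Y_k^n)\le n\log|\cX|$. Lemma~\ref{lem:oneshot} and $\alpha_k\le\log M_0$ therefore give
\begin{equation}\label{eq:c1}
\log(M_0M_k)\le\alpha_k+r_k+o(n),\qquad\log M_k\le r_k+o(n).
\end{equation}
Every layer contributes to at most one of $r_1,r_2$. Lemma~\ref{lem:key} with $V=W_0$ shows that, for both values of $k$,
\begin{align*}
r_1+r_2&\le\sum_j\max_lI(U_j;Y_l^n|W_0,U^{j-1})\\
&\le I(X^n;Y_k^n|W_0)+\sum_i\big(F(X_i|V_i)-I(X_i;Y_{k,i}|V_i)\big).
\end{align*}
Add $\alpha_k$ and use $I(X^n;Y_k^n)\le\sum_iI(X_i;Y_{k,i})$ to obtain
\begin{equation}\label{eq:c2}
\alpha_k+r_1+r_2\le\sum_i\big(I(V_i;Y_{k,i})+F(X_i|V_i)\big).
\end{equation}
Also,
\begin{equation}\label{eq:c3}
\alpha_2=\sum_iI(W_0;Y_{2,i}|Y_{2,i+1}^n)\le\sum_iI(V_i;Y_{2,i}).
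\end{equation}

Let $T$ be uniform on $[n]$ and independent of everything else. Set $V=(T,V_T)$ and $X=X_T$. Up to $o(1)$ terms, the rates satisfy the three bounds of the theorem.
\begin{itemize}
\item Bound \eqref{eq:m1} follows from \eqref{eq:c1} and $\alpha_k+r_k\le nI(X;Y_k)$.
\item By \eqref{eq:c1}, $\log(M_0M_1M_2)\le\alpha_k+r_1+r_2+o(n)$ for both $k$. So \eqref{eq:c2} gives \eqref{eq:m2}.
\item By \eqref{eq:c1}, $\log(M_0^2M_1M_2)\le\alpha_1+\alpha_2+r_1+r_2+o(n)$. So \eqref{eq:c2} with $k=1$ and \eqref{eq:c3} give \eqref{eq:m3}.
\end{itemize}
Since $F$ is continuous, the support lemma \cite{NIT} reduces $|\mathcal V|$ to $|\cX|+2$ while preserving $\mP_X$, $H(Y_1|V)$, $H(Y_2|V)$ and $F(X|V)$. Compactness then removes the $o(1)$ terms.\qed

\section{Conclusion}
The two-user BC has a computable capacity region when nonlocality is limited to pairs of parties. Comparing it with \cite{YJbc} separates the NS gain into a part that PR boxes can deliver and a part that requires a tripartite box. For the sum capacity, the second part is exactly $\max J-\max F$. Several questions remain open. For three or more users with general alphabets, we have only a multi-letter formula, and we do not know whether the region is computable. We have not characterized $\cC^{(s)}$ for $1<s<K$. We also do not know whether quantum entanglement can ever exceed the region of Theorem~\ref{thm:main}.

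\appendix
\section{Proof of Lemma~\ref{lem:F}}\label{app:F}
(a) A maximum of averages over $v$ is at most the average of the maxima, which gives the upper bound. For the lower bound, choose a nearly optimal layering of $\mP_{X|V=v}$ for every $v$. Concatenate these layerings, making the one for $v$ blank when $V\ne v$.

(b) Take $V$ as the first layer. By (a),
\[
F_\cK(\mP_X)\ge I(V;Y_k)+F_\cK(X|V)=I_k(\mP_X)-I_k(X|V)+F_\cK(X|V)
\]
for all $V$ and $k\in\cK$. So $F_\cK-I_k$ is concave. Conversely, let $G\ge0$ with every $G-I_k$ concave. Then
\[
I(U_j;Y_k|U^{j-1})=I_k(X|U^{j-1})-I_k(X|U^j)\le G(X|U^{j-1})-G(X|U^j).
\]
Maximize over $k$ and sum over $j$. The right side telescopes to at most $G(\mP_X)$.

(c) The layering $U_1=X$ gives the first inequality. For any joint channel, the $j$th term of \eqref{eq:F} is at most $I(U_j;(Y_k)_{k\in\cK}|U^{j-1})$, which gives the second. Conditionally independent outputs give the third.

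(d) Given a layering and $\mP_{V|X}$, generate $V$ from $X$ alone. We have
\[
I(U_j;Y_k|U^{j-1})\le I(U_j;V|U^{j-1})+I(U_j;Y_k|V,U^{j-1}),
\]
so $F_\cK(\mP_X)\le H(V)+F_\cK(X|V)$. Write $\mP=(1-\delta)\mathsf R+\delta\mathsf S$ and $\mP'=(1-\delta)\mathsf R+\delta\mathsf S'$ for suitable pmfs $\mathsf R,\mathsf S,\mathsf S'$. The function $F_\cK$ is concave by (b), and it takes values in $[0,\log|\cX|]$. Hence both $F_\cK(\mP)$ and $F_\cK(\mP')$ lie between $(1-\delta)F_\cK(\mathsf R)$ and $(1-\delta)F_\cK(\mathsf R)+\delta\log|\cX|+H_b(\delta)$.\qed

\section{Proof of Proposition~\ref{prop:comp}}\label{app:comp}
Let $d=|\cX|\ge2$, let $N$ be large, and put $\eta=N^{-1/4}$. Let $\mathcal G$ be the grid of pmfs with denominator $N$. Let $u$ be the uniform pmf, and let $\mP_N\in\mathcal G$ be nearest to $\mP^\eta=(1-\eta)\mP+\eta u$. Let $\tilde I_k$ be any approximation of $I_k$ on $\mathcal G$ with error at most $1/N$.

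The program minimizes $f(\mP_N)$ over functions $f:\mathcal G\to[0,\log d]$ and $c_k:\mathcal G\to\mathbb R$, $k\in\cK$. The constraints are that $|f-\tilde I_k-c_k|\le1/N$ and that each $c_k$ has a supergradient at every grid point. They are linear when the supergradients are included as variables.

The choice $f=F_\cK$, $c_k=F_\cK-I_k$ is feasible. By Lemma~\ref{lem:F}(d), the optimal value is at most $F_\cK(\mP)+O(\eta\log\frac1\eta)$.

For the other direction, take any feasible point. Extend $c_k$ to $\cP(\cX)$ as its least concave majorant, and let $G_k=c_k+I_k$. This function is concave and bounded by $O(1)$. It is therefore $O(1/\eta)$-Lipschitz on the pmfs whose entries are all at least $\eta/(4d)$. If the entries of $q$ are at least $\eta/(2d)$ and $q'\in\mathcal G$ is nearest to $q$, then
\begin{equation}\label{eq:grid}
|G_k(q)-f(q')|=O\big(1/(N\eta)\big)=O(\eta^3).
\end{equation}

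Let $\xi$ be a random pmf with mean $u$ and a fixed smooth density, supported on pmfs whose entries are at least $1/(2d)$. For a function $\varphi$, let $\bar\varphi(p)=\E\,\varphi((1-\eta)p+\eta\xi)$. This is a convolution at scale $\eta$. Fix $k_0\in\cK$. By \eqref{eq:grid}, the Hessian of $\bar G_{k_0}-\bar G_k$ has norm $O(\eta^{-2}\eta^3)=O(\eta)$.

Let $p_k$ be the law of $Y_k$ under the input $p$, omitting outputs that never occur. With $\theta(t)=-t\log t$, define
\[
E_k(p)=\sum_y\big(\theta(p_k(y))-\theta((1-\eta)p_k(y)+\eta)\big).
\]
Then $|E_k|=O(\eta\log\frac1\eta)$. Both $E_k$ and $E_k+\bar I_k-I_k$ are concave. This follows from $\theta''(t)=-(\log e)/t$ and the inequalities
\[
\frac{(1-\eta)^2}{(1-\eta)t+\eta}\le\frac1t,\qquad\frac{(1-\eta)^2}{(1-\eta)t+\eta}\le\frac{(1-\eta)^2}{(1-\eta)t+\eta\,\xi_k(y)},
\]
where $\xi_k$ is the law of $Y_k$ under the input $\xi$.

For a sufficiently large constant $A$, let
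\[
G(p)=\bar G_{k_0}(p)+\sum_{l\in\cK}E_l(p)-A\eta\|p\|_2^2+A^2\eta\log\tfrac1\eta.
\]
Then $G\ge0$ by \eqref{eq:grid}. For every $k\in\cK$, the function $G-I_k$ equals a constant plus
\[
\bar c_k+\big(\bar G_{k_0}-\bar G_k-A\eta\|p\|_2^2\big)+\big(E_k+\bar I_k-I_k\big)+\sum_{l\ne k}E_l,
\]
which is a sum of concave functions. Lemma~\ref{lem:F}(b), Jensen's inequality and \eqref{eq:grid} now give
\[
F_\cK(\mP)\le G(\mP)\le G_{k_0}(\mP^\eta)+O(\eta\log\tfrac1\eta)\le f(\mP_N)+O(\eta\log\tfrac1\eta).\qed
\]

\section{Binary inputs}\label{app:bin}
\subsection{Proof of Proposition~\ref{prop:bin}}
Let $G$ be the right side of \eqref{eq:bin}. It is continuous, because $\kappa_k(q)\le(\log e)/(q(1-q))$ and $g(p,q)\le q(1-q)$. Each $G-I_k$ is concave, being a non-negative mixture of the concave functions $g(\cdot,q)$. So $F_\cK\le G$ by Lemma~\ref{lem:F}(b).

Let $p$ be a multiple of $1/N$. Run a simple random walk on $\{0,1/N,\dots,1\}$ from $p$, and let $X\in\{0,1\}$ be the point at which it is absorbed. Given the walk so far, $\Pr(X=1)$ equals the current position. Reveal the steps as layers. More precisely, split each step into one layer per interior grid point $q$, which is blank unless the step starts at $q$.

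The information that such a layer gives to User $k$ is the probability that it is not blank, multiplied by
\[
\Delta_k(q)=I_k(q)-\tfrac12I_k(q+\tfrac1N)-\tfrac12I_k(q-\tfrac1N).
\]
The expected number of visits to $q$ is $2Ng(p,q)$. As the number of revealed steps grows, the sum in \eqref{eq:F} therefore tends to $\sum_q2Ng(p,q)\max_{k\in\cK}\Delta_k(q)$. Now $2N^2\Delta_k\to\kappa_k$ uniformly on compact subsets of $(0,1)$, and all terms are non-negative. So the lower limit as $N\to\infty$ is at least $G(p)$. The layerings do not depend on $\cK$. Continuity extends \eqref{eq:bin} to all $p$.\qed

\subsection{Proof of Corollary~\ref{cor:bin}}
By \eqref{eq:sato}, \eqref{eq:private} and Lemma~\ref{lem:F}(c), $C^{(1)}_\Sigma=\max F$ and $C^{(2)}_\Sigma=\max J$.

(a) For a degraded channel, $J=\max\{I_1,I_2\}=F$. Conversely, suppose that $\max F=\max J$. If this value is $0$, both outputs are independent of the input and the channel is degraded. Otherwise $F$ is maximized at some $p\in(0,1)$, and $F(p)=J(p)$.

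Take a joint channel that attains $J(p)$. Let $\kappa_{12}$ be minus the second derivative of $I(X;Y_1,Y_2)$ with respect to the input distribution. Since $I(X;Y_l|Y_k)$ is concave in the input distribution, $\kappa_{12}\ge\max\{\kappa_1,\kappa_2\}$. By \eqref{eq:bin} and $F(p)=J(p)$, equality holds throughout $(0,1)$. All three functions are rational, so $\kappa_{12}=\kappa_k$ identically for some $k$. Then $I(X;Y_1,Y_2)=I(X;Y_k)$ at $p$, so $X\leftrightarrow Y_k\leftrightarrow Y_l$ for the other user $l$.

(b) Here $I_1(p)=H_b(p/2)-p$ and $I_2(p)=I_1(1-p)$. Thus
\[
\kappa_1(q)=\frac{\log e}{q(2-q)},\qquad\kappa_2(q)=\frac{\log e}{1-q^2},
\]
and $\kappa_1>\kappa_2$ exactly when $q<1/2$. The function $F$ is symmetric and strictly concave, with maximum
\[
F(\tfrac12)=2\int_0^{1/2}\frac q2\,\kappa_1(q)\,dq=\log e\int_0^{1/2}\frac{dq}{2-q}=\log\frac43.
\]
The marginals determine the joint channel, which is equivalent to an erasure channel with erasure probability $1/2$. So $J(p)=H_b(p)/2$ and $C^{(2)}_\Sigma=1/2$.

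The inclusion $\mathcal R_{\rm KS+}\subseteq\cC^{(1)}$ follows from \eqref{eq:private} and the convexity of $\cC^{(1)}$. By symmetry and compactness, the largest sum rate in $\mathcal R_{\rm KS+}$ is at most $I(U;Y_2)+I(X;Y_1|U)$ for some pair $(U,X)$. We have
\[
I(U;Y_2)+I(X;Y_1|U)\le I(U;Y_2)+F(X|U)\le\log\tfrac43.
\]
Since $F>I_1$ on $(0,1)$, the first inequality is strict unless $U$ determines $X$. In that case the left side is at most $\max I_2=\log(5/4)<\log(4/3)$.\qed

\section{Proof of Theorem~\ref{thm:K}(a) and (b)}\label{app:K}
(a) For achievability, apply Lemma~\ref{lem:layer} to $\mN^{\otimes n}$ with $\rho=0$ and constant $V$. For the converse, Lemma~\ref{lem:oneshot} with $s=1$ and $M_0=1$ gives $\log M_k\le r_k+o(n)$. Each layer contributes to at most one $r_k$, so the rates $r_k/n$ satisfy the stated inequalities.

(b) Achievability follows from (a) with $n=1$, Proposition~\ref{prop:bin} and the continuity of $F_\cK$. For the converse, consider any layering of any $X^n$. Put $c_{jk}=I(U_j;Y_k^n|U^{j-1})$ and $\bar p=\frac1n\sum_i\Pr(X_i=1)$. Since $\bar p$ does not depend on $\cK$, it suffices by (a) to show that
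\begin{equation}\label{eq:bibo}
\sum_j\max_{k\in\cK}c_{jk}\le nF_\cK(\bar p).
\end{equation}
We may discard users whose output is independent of the input. If none remain, both sides are $0$. Otherwise write $\cK=[m]$.

Up to a relabeling of its output, each remaining channel has $\Pr(Y=1|X=x)=(x-z_0)/(z_1-z_0)$ for some $z_0\le0$ and $z_1\ge1$. For this channel,
\[
\kappa(q)=\frac{\log e}{(q-z_0)(z_1-q)}=\frac{\log e}{q(1-q)+\ell(q)},
\]
where $\ell$ is affine and non-negative on $[0,1]$. Conversely, every such $\ell$ comes from a binary channel, because the quadratic $q(1-q)+\ell(q)$ then has roots $z_0\le0$ and $z_1\ge1$.

Let $\ell_k$ be the affine function of User $k$, let $\nu_k$ be its slope, and number the users by increasing slope. Put $\ell_*=\min_k\ell_k$. Lower each line until it touches $\ell_*$, by setting
\[
\tilde\ell_k(q)=\nu_kq+\max_{t\in[0,1]}\big(\ell_*(t)-\nu_kt\big).
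\]
Then $0\le\ell_*\le\tilde\ell_k\le\ell_k$. So $\tilde\ell_k$ defines a binary channel $\tilde Y_k$ with $\tilde\kappa_k\ge\kappa_k$, and $\max_k\tilde\kappa_k=\max_k\kappa_k$.

For fixed $q$, the value $\tilde\ell_k(q)$ is a convex function of $\nu_k$. Hence the sequence $k\mapsto\tilde\kappa_k(q)$ is first non-decreasing and then non-increasing, and
\begin{equation}\label{eq:unimodal}
\max_k\kappa_k=\tilde\kappa_1+\sum_{k=1}^{m-1}[\tilde\kappa_{k+1}-\tilde\kappa_k]^+.
\end{equation}

Let $\tilde c_{jk}=I(U_j;\tilde Y_k^n|U^{j-1})$. Apply Lemma~\ref{lem:key} and \eqref{eq:bin} to the pair $(Y_k,\tilde Y_k)$, and then to the pair $(\tilde Y_{k+1},\tilde Y_k)$. This gives $c_{jk}\le\tilde c_{jk}$ and
\[
\sum_j[\tilde c_{j,k+1}-\tilde c_{jk}]^+\le n\int_0^1g(\bar p,q)\,[\tilde\kappa_{k+1}(q)-\tilde\kappa_k(q)]^+\,dq.
\]
Moreover, $\sum_j\tilde c_{j1}\le I(X^n;\tilde Y_1^n)\le n\int_0^1g(\bar p,q)\tilde\kappa_1(q)\,dq$. Finally,
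\[
\max_kc_{jk}\le\max_k\tilde c_{jk}\le\tilde c_{j1}+\sum_{k=1}^{m-1}[\tilde c_{j,k+1}-\tilde c_{jk}]^+.
\]
Summing over $j$ and using \eqref{eq:unimodal} and \eqref{eq:bin} proves \eqref{eq:bibo}.\qed

\section{Proof of Theorem~\ref{thm:K}(c)}\label{app:three}
\subsection{The channel}
Start from a point-to-point channel $A\to B$ of capacity $C_0$. The input of the BC is $(A_1,A_2,A_3)$. Each $A_i$ passes through this channel and produces $B_i$. User $k$ observes $(i,B_i)$, where $i$ is uniform on $\{1,2,3\}\setminus\{k\}$ and is drawn afresh in every channel use.

For any layering, $\max_kI(U_j;Y_k|U^{j-1})\le\frac12\sum_{i=1}^3I(U_j;B_i|U^{j-1})$. Summing over $j$ gives
\begin{equation}\label{eq:three}
F_{\{1,2,3\}}\le\tfrac32C_0.
\end{equation}
We construct a layering of two channel uses whose value exceeds $3.03\,C_0$. We do so first for a continuous channel and then quantize.

Fix $\lambda\in(0,1)$ and a multiple $T$ of $3$, and let $\sigma=\lambda^T$. In what follows, $O(\cdot)$ may depend on $\lambda$ but not on $T$. Let $B=A+\sigma Z$ on the circle $\mathbb R/\mathbb Z$, where $Z$ is standard normal.

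Write $\psi(s)$ for the differential entropy of $sZ$ modulo $1$. It is smaller than that of $sZ$ by at most the entropy of the integer nearest to $sZ$, which is $O(s)$. Thus
\begin{equation}\label{eq:wrap}
\psi(s)=\log\big(s\sqrt{2\pi e}\big)+O(s),\qquad C_0=-\psi(\sigma)=T\log\tfrac1\lambda+O(1).
\end{equation}

\subsection{A layering of two channel uses}
Let $G_1,\dots,G_T$ be standard normal and let $\Theta$ be uniform on the circle, all independent. Let $k(t)\in\{1,2,3\}$ be congruent to $t$ modulo $3$. Put $v_i^{(k)}=4$ for $i\ne k$, and $v_k^{(k)}=-3$. The inputs in the two uses are
\[
A_i=\Theta+\sum_{t=1}^T\lambda^tv_i^{(k(t))}G_t,\qquad A_i'=\Theta-\sum_{t=1}^T\lambda^tv_i^{(k(t))}G_t\pmod 1.
\]
The layers are $G_1,\dots,G_T,\Theta$. The last layer gives any user at least $I(\Theta;B_i|G^T)=C_0$. We assign $G_t$ to User $k(t)$, for whom it is worth
\begin{equation}\label{eq:cells}
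\frac14\sum_{i,l\ne k(t)}I(G_t;B_i,B'_l\mid G^{t-1}).
\end{equation}

Fix $(i,l)$ and let $w_k=(v_i^{(k)}+v_l^{(k)})^2\ge1$. Because $\Theta$ is uniform, $B_i$ is independent of $(G^T,B_i-B'_l)$. Therefore
\[
I(G_t;B_i,B_l'|G^{t-1})=\psi(s_{t-1})-\psi(s_t),\qquad s_t^2=2\sigma^2+\sum_{u=t+1}^T\lambda^{2u}w_{k(u)}.
\]
Let $\bar s_t^2=\sum_{u=t+1}^\infty\lambda^{2u}w_{k(u)}$. For $0\le t\le T$, both $s_t^2$ and $\bar s_t^2$ are of exact order $\lambda^{2t}$, and they differ by $O(\lambda^{2T})$. By \eqref{eq:wrap}, replacing $\psi(s_{t-1})-\psi(s_t)$ by $\log(\bar s_{t-1}/\bar s_t)$ causes an error of $O(\lambda^t+\lambda^{2(T-t)})$. These errors sum to $O(1)$.

With $w=w_1+w_2+w_3$, we have $\bar s_{t-1}^2\le\lambda^{2t}w/(1-\lambda^6)$. Hence
\[
\log\frac{\bar s_{t-1}}{\bar s_t}=-\frac12\log\Big(1-\frac{\lambda^{2t}w_{k(t)}}{\bar s_{t-1}^2}\Big)\ge\frac{\log e}2\,(1-\lambda^6)\,\frac{w_{k(t)}}w.
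\]
The pair $(i,l)$ occurs in \eqref{eq:cells} when $k(t)\notin\{i,l\}$, and then $w_{k(t)}=64$.
\begin{itemize}
\item Each of the six pairs with $i\ne l$ occurs for $T/3$ values of $t$, and has $w=64+1+1=66$.
\item Each of the three pairs with $i=l$ occurs for $2T/3$ values of $t$, and has $w=64+64+36=164$.
\end{itemize}
The value of the layering is thus at least
\begin{align*}
&C_0+\frac{T\log e}{6}(1-\lambda^6)\cdot\frac14\Big(6\cdot\frac{64}{66}+3\cdot\frac{128}{164}\Big)-O(1)\\
&\qquad=C_0\Big(1+\frac{1-\lambda^6}{6\ln(1/\lambda)}\Big(\frac{16}{11}+\frac{24}{41}\Big)\Big)-O(1).
\end{align*}
We have $\frac{16}{11}+\frac{24}{41}>2.039$, and $\frac{1-\lambda^6}{6\ln(1/\lambda)}\to1$ as $\lambda\to1$. Choose $\lambda$ close to $1$, and then $T$ large. The value then exceeds $3.03\,C_0$.

\subsection{Quantization}
Keep $\lambda$ and $T$ fixed. Replace $G_1,\dots,G_T,\Theta$ by finite-valued quantizations that converge to them pointwise, and compute the inputs by the same formulas. Restrict the input alphabet of $A\to B$ to the finitely many values that occur, and quantize its output with a mesh that tends to $0$. The resulting finite channel has capacity at most $C_0$, so \eqref{eq:three} still holds.

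The layers are independent, so each term of the value has the form $I(U_j;Y_k^2,U^{j-1})$. The joint laws converge weakly, and mutual information is lower semicontinuous under weak convergence \cite{PW}. For a fine enough quantization, the value therefore still exceeds $3.03\,C_0$. Assigning each layer to its user in Theorem~\ref{thm:K}(a) gives
\[
C^{(1)}_\Sigma>1.515\,C_0\ge1.01\max_\mP F_{\{1,2,3\}}(\mP).\qed
\]

\section{Proof of Theorem~\ref{thm:hier}}\label{app:hier}
\subsection{Upper bounds}
For schemes of order $s$ with vanishing error probability, Lemma~\ref{lem:oneshot} gives
\[
\sum_k\log M_k\le\sum_kr_k+o(n)\le s\sum_j\max_kI(U_j;Y_k^n|U^{j-1})+o(n).
\]
Assigning each layer to its best user in Theorem~\ref{thm:K}(a) shows that the last sum is at most $nC^{(1)}_\Sigma$. This proves the first inequality.

For the second, take schemes of order $K$ and keep only the $s$ users with the largest rates. The transmitter generates the other messages itself, and every box is replaced by its marginal. The result has order $s$ and retains at least a fraction $s/K$ of the sum rate.

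\subsection{An extremal channel}
In this subsection information is measured in nats. Let $\cX=\{-1,1\}$ and $\tau\in(0,1)$. Put
\[
\theta_k=\tau^k,\qquad\delta_k=\tau^{2(K-k)},\qquad\gamma=\delta_k\theta_k^2=\tau^{2K}.
\]
With probability $1-\delta_k$, User $k$ receives $Y_k=0$. Otherwise it receives $Y_k=\pm X$, with probabilities $(1\pm\theta_k)/2$.

As a function of $\mu=\E X$, the mutual information satisfies $-I_k''(\mu)=\gamma/(1-\theta_k^2\mu^2)$. Hence $I_1-I_k$ is concave, and $F_{\{1,k\}}=I_1$ by Lemma~\ref{lem:F}(b). By Lemma~\ref{lem:key}, User 1 is a best user for every layer of every $n$-letter layering. Theorem~\ref{thm:K}(a) gives $C^{(1)}_\Sigma=C\triangleq\max I_1$. This rate needs no assistance, so it is also the unassisted sum capacity. From $I_1(\pm1)=0$ and $-I_1''\le\gamma/(1-\tau^2)$ we obtain
\[
C\le\frac{\gamma}{2(1-\tau^2)}.
\]

Now let $X$ be uniform, and consider any joint channel for a set $\cK$ of users. Let $S=\sum_{k\in\cK}\theta_kY_k$. Then $\E[XS]=|\cK|\gamma$. For $k<l$, we have $\theta_k\theta_l\,\E|Y_kY_l|\le\theta_k\theta_l\delta_k=\gamma\tau^{l-k}\le\gamma\tau$. Therefore $\E[S^2]\le|\cK|\gamma(1+K\tau)$. The Pinsker and Cauchy--Schwarz inequalities give
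\[
I(X;(Y_k)_{k\in\cK})\ge\frac12\E\Big[\big(\E[X\mid(Y_k)_{k\in\cK}]\big)^2\Big]\ge\frac{(\E[XS])^2}{2\,\E[S^2]}\ge\frac{|\cK|\gamma}{2(1+K\tau)}.
\]
So the right side is a lower bound on $J_\cK$ at the uniform input. Apply \eqref{eq:sato} to any $s$ of the users. With one box that joins them to the transmitter, each of them achieves the rate $\gamma/(2(1+K\tau))$. Thus
\[
C^{(s)}_\Sigma\ge\frac{1-\tau^2}{1+K\tau}\,sC,
\]
and taking $\tau$ small completes the proof.\qed

\end{document}
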